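\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The non-holonomic equations for normal extremals]
{A direct proof of the non-holonomic equations for normal extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gover and Slov\'ak which describes
the normal sub-Riemannian extremals by a coupled system for the velocity
and a covector annihilating the distribution. Freezing the controls at one
instant gives a horizontal vector field of constant length. The definition
of torsion, applied to this field, turns Hamilton's equations into the
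required system.

The argument needs neither Riemannian approximation nor a lift of the
connection to the cotangent bundle. An example shows how the signs of the
torsion terms must be read.
\end{abstract}

\maketitle

\section{Introduction}

When the velocity of a control system depends linearly on the controls and
the cost is quadratic, the optimal trajectories are the shortest curves of
a sub-Riemannian geometry. The principal candidates are the normal
extremals, which are defined by a Hamiltonian system on the cotangent
bundle. In Riemannian geometry the Levi-Civita connection converts that
system into the equation $\nabla_uu=0$ for the velocity $u$. We are
concerned with the corresponding conversion when $u$ is confined to a
distribution $\cD\subset TM$.

We work throughout in the smooth category. One symbol serves for a bundle
and for its sections, and repeated upper and lower indices are summed.

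Connections attached to a complement $\cD^\perp$ of $\cD$ have been used
in non-holonomic mechanics since Schouten, Synge and Vranceanu; see
\cite{Al} for a survey. Their horizontal autoparallel curves are in general
not extremals. Gover and Slov\'ak \cite{GS} showed that one obtains the
normal extremals by coupling $u$ to a covector $\nu$ annihilating $\cD$,
through the torsion of a distinguished metric connection. This connection
had also been constructed by Hladky \cite{Hl}. The proof in \cite{GS}
scales the metric on $\cD^\perp$ to infinity. One shows that the connection
is independent of the scale, rewrites the Riemannian geodesic equations by
means of the contorsion, renormalizes the velocity, and compares the limit
of the solutions with the limit of the Hamiltonian flows.

The shortest earlier route known to us goes through the covariant form
\begin{equation}\label{covariant}
\nabla_up+p\bigl(T(u,\cdot)\bigr)=0
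\end{equation}
of Hamilton's equations, due to Godoy Molina and Grong
\cite[Proposition 2.1]{GG}; see also \cite[Proposition 3.1]{Gr}. The
equations of \cite{GS} are the two components of \eqref{covariant}. To
prove \eqref{covariant}, those authors split $T(T^*M)$ by the induced
Ehresmann connection, evaluate the symplectic form on the three kinds of
pairs of horizontal and vertical lifts, and solve for the Hamiltonian
vector field. Another derivation \cite[Section 4]{HNSSW} rests on
Langerock's description of the normal extremals by a symmetric bracket of
one-forms \cite{La}.

Our purpose is to show that all of these constructions can be left out. We
compute one Lie bracket on $M$, and use the fact that a vector field of
constant length is orthogonal to its covariant derivatives. The field in
question is obtained by holding the controls fixed. This device is standard
in the Pontryagin maximum principle \cite{ABB}, and horizontal extensions
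of the velocity with constant length also appear in \cite{JR}. We claim no
novelty for the statements or for \eqref{covariant}. The contribution is
the proof.

Section 2 fixes the notation. In Section 3, Theorem \ref{connection}
supplies the connection and Theorem \ref{main} is the main theorem of
\cite{GS}, in the form of an equivalence of two systems of differential
equations. Both are proved from the definitions, assuming only the
Levi-Civita connection and the existence and uniqueness theorem for
ordinary differential equations. The complement is arbitrary, so the
canonical complements of \cite[Section 5]{GS} are included. Section 4
contains the equations in a frame and an example concerning their signs.

\section{Sub-Riemannian structures with a chosen complement}

Let $\cD\subset TM$ be a distribution of constant rank $n$ with a positive
definite metric $h$. We shall not need $\cD$ to be bracket generating.
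Vectors in $\cD$ are called horizontal. If $X_1,\dots,X_n$ is a local
orthonormal frame of $\cD$, the sub-Riemannian Hamiltonian on $T^*M$ is
\begin{equation}\label{H}
H(x,p)=\frac12\sum_{i=1}^n p(X_i)^2
=\frac12\sum_{i=1}^n\bigl(p_\lambda X_i^\lambda(x)\bigr)^2 .
\end{equation}
It is independent of the frame. Greek indices refer to local coordinates
$x^\mu$ on $M$ and the induced fibre coordinates $p_\mu$.

\begin{definition}
A \emph{normal extremal} is the projection to $M$ of a solution of
Hamilton's equations
\begin{equation}\label{hamilton}
\dot x^\mu=\frac{\partial H}{\partial p_\mu},\qquad
\dot p_\mu=-\frac{\partial H}{\partial x^\mu}.
\end{equation}
\end{definition}

Now choose any Riemannian metric $g=\langle\cdot,\cdot\rangle$ extending
$h$. Let $\cD^\perp\subset TM$ be the orthogonal complement of $\cD$, and
$\cK\subset T^*M$ its annihilator. Every covector is uniquely of the form
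\begin{equation}\label{p}
p=\langle u,\cdot\rangle+\nu,\qquad u\in\cD,\quad \nu\in\cK,
\end{equation}
and here $u=u^iX_i$ with $u^i=p(X_i)$. Identifying $TM/\cD$ with
$\cD^\perp$, we write the Levi form as
$$
L(X,Y)=[X,Y]_{\cD^\perp},\qquad X,Y\in\cD,
$$
where the subscript indicates orthogonal projection.

\section{The adapted metric connection and the normal extremals}

The torsion of a connection $\nabla$ on $TM$ is
\begin{equation}\label{torsion}
T(X,Y)=\nabla_XY-\nabla_YX-[X,Y].
\end{equation}
We begin with the connection in terms of which the equations are stated.

\begin{thm}[\cite{Hl,GS}]\label{connection}
There is exactly one connection $\nabla$ on $TM$ which preserves $g$,
$\cD$ and $\cD^\perp$ and satisfies, for $E\in\{\cD,\cD^\perp\}$ and all
$Y,Z\in E$,
\begin{align}
\langle T(X,Y),Z\rangle&=0&&\text{if }X\in E,\label{pure}\\
\langle T(X,Y),Z\rangle&=\langle T(X,Z),Y\rangle
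&&\text{if }X\in E^\perp.\label{mixed}
\end{align}
\end{thm}

\begin{proof}
Let $D$ be the Levi-Civita connection of $g$. The metric connections
preserving the splitting are given on each summand $E$ by
$$
\langle\nabla_XY,Z\rangle=\langle D_XY,Z\rangle+A(X,Y,Z),
\qquad Y,Z\in E,
$$
with an arbitrary tensor $A\in T^*M\otimes\Lambda^2E^*$. For $X\in E$,
condition \eqref{pure} reads $A(X,Y,Z)=A(Y,X,Z)$. As $A$ is skew in its
last two arguments, this means that $A$ vanishes on $E\times E\times E$.
For $X\in E^\perp$ we have $\nabla_YX\in E^\perp$, so
$$
\langle T(X,Y),Z\rangle=A(X,Y,Z)+\langle D_YX,Z\rangle
=A(X,Y,Z)-\langle X,D_YZ\rangle .
$$
Thus \eqref{mixed} means that $2A(X,Y,Z)=\langle X,[Y,Z]\rangle$, and this
expression is tensorial and skew in $Y,Z$. Exactly one $A$ on each summand
therefore meets the conditions.
\end{proof}

Since $\nabla$ preserves $\cD$, condition \eqref{pure} gives
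\begin{equation}\label{levi}
T(X,Y)=-[X,Y]_{\cD^\perp}=L(Y,X),\qquad X,Y\in\cD.
\end{equation}

We use indices $i,j,k$ for $\cD$ and $a,b$ for $\cD^\perp$, and $h^{ij}$
is the inverse of $g_{ij}=h_{ij}$. The lower indices of $L$ and $T$ are
ordered by
\begin{equation}\label{order}
\begin{gathered}
L^a{}_{jk}Z^ju^k=L(Z,u)^a,\\
T^j{}_{ak}Z^au^k=T(u,Z)^j,\qquad T^b{}_{ak}Z^au^k=T(u,Z)^b .
\end{gathered}
\end{equation}
So the first argument of $T$ goes with its last index. By \eqref{levi},
this is the order for which $T^a{}_{jk}=L^a{}_{jk}$, the identification
made in \cite{GS}. Example \ref{sign} shows that the theorem would be false
with the other order. Finally, $\nabla_u=u^k\nabla_k$ denotes the covariant
derivative along a curve $c$ with velocity $u$. The equation $\dot c=u$ is
thus a part of the system, as in \cite[Section 4]{GS}.

\begin{thm}[Gover--Slov\'ak]\label{main}
A curve $(u(t),\nu(t))$ in $\cD\oplus\cK$, lying over a curve $c(t)$ in
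$M$, satisfies $\dot c=u$ and
\begin{equation}\label{system}
\begin{aligned}
0&=u^k\nabla_ku^i+h^{ij}\nu_aL^a{}_{jk}u^k,\\
0&=u^k\nabla_k\nu_a+g_{ij}u^iT^j{}_{ak}u^k+\nu_bT^b{}_{ak}u^k
\end{aligned}
\end{equation}
if and only if $p=\langle u,\cdot\rangle+\nu$ solves Hamilton's equations
\eqref{hamilton}.

In particular, any initial data $x\in M$, $u(0)\in\cD_x$,
$\nu(0)\in\cK_x$ determine a unique local solution, and its projection $c$
is a normal extremal with $c(0)=x$ and $\dot c=u$. Every normal extremal
arises in this way.
\end{thm}

\begin{proof}
By \eqref{H} we have $\partial H/\partial p_\mu=u^iX_i^\mu$, so the first
of Hamilton's equations is $\dot c=u$. Assume that it holds.

Fix a time $t$, and consider near $c(t)$ the vector fields
$$
Z=\partial/\partial x^\mu,\qquad U=u^i(t)X_i .
$$
The field $U$ is horizontal and has constant length. Hence $\nabla_ZU$ is
horizontal and orthogonal to $U$, so that $p(\nabla_ZU)=0$ at $c(t)$. Also,
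\eqref{H} gives
$\partial H/\partial x^\mu=u^ip_\lambda\partial_\mu X_i^\lambda=p([Z,U])$.
The definition \eqref{torsion} of torsion now yields
\begin{equation}\label{key}
\begin{aligned}
\dot p_\mu+\frac{\partial H}{\partial x^\mu}
&=\frac{d}{dt}\,p(Z)+p\bigl(\nabla_ZU-\nabla_UZ+T(U,Z)\bigr)\\
&=(\nabla_up)(Z)+p\bigl(T(u,Z)\bigr).
\end{aligned}
\end{equation}
The last expression is linear in the vector $Z\in T_{c(t)}M$. So the second
of Hamilton's equations holds exactly when this expression vanishes for all
$Z\in\cD$ and all $Z\in\cD^\perp$.

As $\nabla$ preserves $g$ and $\cD$, we have
$\nabla_up=\langle\nabla_uu,\cdot\rangle+\nabla_u\nu$ with
$\nabla_uu\in\cD$ and $\nabla_u\nu\in\cK$. Using \eqref{levi}, the
expression therefore equals
\begin{align*}
&\langle\nabla_uu,Z\rangle+\nu\bigl(L(Z,u)\bigr)
&&\text{for }Z\in\cD,\\
&(\nabla_u\nu)(Z)+\langle u,T(u,Z)\rangle+\nu\bigl(T(u,Z)\bigr)
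&&\text{for }Z\in\cD^\perp .
\end{align*}
These are the two lines of \eqref{system}, paired with $Z$, and the
equivalence is proved. The remaining assertions follow from existence and
uniqueness for \eqref{hamilton}, since \eqref{p} is an isomorphism
$\cD\oplus\cK\cong T^*M$.
\end{proof}

\begin{remark}
The brevity of the proof does not come from the special choice of $\nabla$.
For an arbitrary connection on $TM$, the only change in \eqref{key} is that
the term $p(\nabla_ZU)$ survives. It equals $\frac12(\nabla_Zh^*)(p,p)$,
where $h^*=\sum_iX_i\otimes X_i$ is the cometric. The same two lines thus
recover the general description of the Hamiltonian flow in
\cite[Section 3]{GG}.

Notice also that pairing the first line of \eqref{system} with $u$ gives
$\langle\nabla_uu,u\rangle=0$, so the solutions have constant speed.
\end{remark}

\section{Examples}

We first show that \eqref{system} can be written down without computing the
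connection. We then compute the connection in a case which tests the
convention \eqref{order}.

\begin{example}[Adapted frames]
The second equality in \eqref{key} holds for every vector field $Z$, and
shows that the system is equivalent to $\dot c=u$ together with
$\frac d{dt}p(Z)=p([U,Z])$ for all $Z$. Complete the orthonormal frame
$X_i$ by any frame $Z_a$ of $\cD^\perp$, and put $u_i=\langle u,X_i\rangle$
and $\nu_a=\nu(Z_a)$. The two lines of \eqref{system} become
\begin{align*}
\dot u_i&=u^k\langle u,[X_k,X_i]\rangle+u^k\nu([X_k,X_i]),\\
\dot\nu_a&=u^k\langle u,[X_k,Z_a]\rangle+u^k\nu([X_k,Z_a]).
\end{align*}
These are the classical equations for the momentum functions of a frame,
cf.\ \cite{Mo,ABB}. The metric on $\cD^\perp$ does not enter them, although
it enters individual terms of \eqref{system}.
\end{example}

\begin{example}[The Heisenberg group with a rescaled complement]\label{sign}
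On $\mathbb R^3$ let $\cD$ be spanned by $X_1=\partial_x$ and
$X_2=\partial_y+x\partial_z$, and put $W=[X_1,X_2]=\partial_z$. Choose $g$
so that the frame $X_1,X_2,e^{-x}W$ is orthonormal. The connection making
this frame parallel has torsion
$$
T(X_1,X_2)=-W,\qquad T(X_1,W)=W,\qquad T(X_2,W)=0,
$$
so it is the connection of Theorem \ref{connection}. Along a horizontal
curve we have $(u^1,u^2)=(\dot x,\dot y)$ and $\nabla_uW=T(u,W)=\dot xW$.
With $w=\nu(W)$, the system \eqref{system} reads
$$
\dot u^1+wu^2=0,\qquad \dot u^2-wu^1=0,\qquad
(\dot w-\dot xw)+\dot xw=0 .
$$
At unit speed, $w$ is the signed curvature of the plane curve $(x,y)$, and
it is constant. We recover the familiar lifts of circles and lines.

If the lower indices of $T$ were read in the opposite order, the last
equation would be $\dot w=2\dot xw$. The solution with $u(0)=X_1$ and
$w(0)=1$ would then project to a plane curve of non-constant curvature,
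whichever sign were given to $L$, and so it would not be a normal extremal.
The reading of the torsion in \eqref{order} is therefore forced.
\end{example}

\end{document}
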